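\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CR}{\mathrm{cr}}
\newcommand{\PR}{\mathrm{pr}}
\newcommand{\NR}{\mathrm{nr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{On the Rate-Distortion-Perception Function of Deterministic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deterministic codes are known to achieve the rate-distortion-perception function when the distortion and perception budgets are both positive and certain convexity and discretization assumptions hold. This paper determines the minimum rate of deterministic codes, and of codes with private randomness, for every memoryless source on a Polish space, every distortion measure, every divergence, and all budgets. The underlying fact is a dichotomy: the rate needed to reproduce a given input-output distribution exactly in every coordinate is either its mutual information or infinite. In particular, deterministic codes achieve the rate-distortion-perception function at perfect perceptual quality whenever the source has finite entropy. For atomless sources and convex divergences, the only price of determinism is that the reconstruction must have finite entropy. Two examples show that the rate-distortion-perception function itself is not always achievable. For finite alphabets, the coefficient of the logarithmic redundancy is also determined. At perfect perceptual quality, unlimited common randomness saves only a bounded number of bits per block.
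\end{abstract}

\section{Introduction}

Consider a memoryless source with marginal distribution $p_X$ on a Polish space $\X$. Fidelity is measured by a measurable function $\Delta:\X^2\to[0,\infty)$ that vanishes exactly on the diagonal. Perceptual quality is measured by a divergence $d$, that is, a $[0,\infty]$-valued function of two distributions that vanishes exactly when they coincide. The rate-distortion-perception function of Blau and Michaeli \cite{BM19} is
\begin{align}
R(D,P):=\inf_{p_{\hat X|X}}\big\{I(X;\hat X):\ \E[\Delta(X,\hat X)]\le D,\ d(p_X,p_{\hat X})\le P\big\}.\label{eq:RDP}
\end{align}

Theis and Wagner \cite{TW21} showed that $R(D,P)$ is achievable with unlimited common randomness when the perception constraint is imposed on each output symbol. Chen, Yu, Wang, Shi, Ge, and Tong \cite[Theorem 2]{CYWSGT22} then proved that deterministic codes suffice for $D>0$ and $P>0$. They assume that $d$ is convex in its second argument and that $R(D,P)$ is finite for all positive budgets. They also assume that nearly optimal reconstructions can be chosen with a finite support $\tilde\X$ such that $\E[\max_{\tilde x\in\tilde\X}\Delta(X,\tilde x)]<\infty$ and $d(p_X,\cdot)$ is finite on the distributions supported on $\tilde\X$. For $P=0$ they use private randomness and another discretization assumption \cite[Theorem 4]{CYWSGT22}. Hamdi, Wagner, and G\"und\"uz \cite{HWG24} studied how much private randomness can be dispensed with when the output marginals need only converge to $p_X$. The recent overview \cite{CK26} records the deterministic result for $P>0$ only, and randomness has been regarded as necessary at $P=0$ even for finite alphabets \cite{SSK23}. Constraints on the distribution of the whole output sequence lead to a different theory \cite{SLY15,Wagner22,QCYX25} and are not considered here.

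A small example shows why $P=0$ need not call for randomness. Let the source be Bernoulli with parameter $\rho$, and consider the map on $\{0,1\}^4$ given by
\begin{align*}
1100,\ 0011\ \mapsto\ 1010,\qquad 0110,\ 1001\ \mapsto\ 0101,
\end{align*}
with all other words unchanged. It merges the six words of weight two into two, and so saves $6\rho^2(1-\rho)^2\log 3$ bits. Since it commutes with cyclic shifts, all output symbols have the same distribution. Since it preserves weights, that distribution is exactly Bernoulli with parameter $\rho$, for every $\rho$.

We shall show that exactness of this kind never costs any rate. If a joint distribution of $(X,\hat X)$ can be produced in one coordinate by a deterministic code of finite rate, then it can be produced exactly in all coordinates by deterministic codes of rate arbitrarily close to $I(X;\hat X)$. The same holds for codes with private randomness. This determines the minimum rates of both classes with no regularity assumption. The use of cyclic shifts, and of a few source symbols as a seed, is taken from \cite{CYWSGT22}, where these devices control the output marginals approximately. Approximate matching of joint types at rate $I(X;\hat X)$ is the subject of empirical coordination \cite{CPC10}. The new point here is that the distributions are matched exactly, which removes the need for continuity of $\Delta$ and $d$.

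Section \ref{sec:coding} states the general coding theorems. Section \ref{sec:single} reduces them to single-letter form in the main cases and gives two counterexamples. Section \ref{sec:red} treats the redundancy for finite alphabets, and Section \ref{sec:conc} contains closing remarks.

Notation: A \emph{joint distribution} $\pi$ is a distribution on $\X^2$ with first marginal $p_X$, unless another marginal is specified. Its second marginal, mutual information, and expected distortion are $q_\pi$, $I(\pi)$, and $\Delta(\pi)$. We write $\diag(p)$ for the distribution of $(X,X)$ with $X\sim p$, and $\sigma$ for the cyclic shift of a sequence. The entropy of a non-discrete distribution is $\infty$, as is the infimum of the empty set. The set $\{1,\ldots,n\}$ is written $[1:n]$. Logarithms are binary.

\section{Coding Theorems}\label{sec:coding}

Let $X_1,X_2,\ldots$ be independent with distribution $p_X$. We adopt the operational setting of \cite[Definition 1]{CYWSGT22}.

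\begin{definition}
A code of length $n$ consists of a seed $Q$ independent of $X^n$, an encoder $p_{Z|X^nQ}$ with $Z$ countably valued, and a decoder $p_{\hat X^n|ZQ}$. Its rate is $\frac1nH(Z|Q)$. Every code is of class $\CR$ (common randomness). A code is of class $\PR$ (private randomness) if $Q$ is constant. It is of class $\NR$ (no randomness), or deterministic, if in addition $Z$ is a function of $X^n$ and $\hat X^n$ is a function of $Z$. A code meets $(D,P)$ if
\begin{align*}
\frac1n\sum_{t=1}^n\E[\Delta(X_t,\hat X_t)]\le D\qquad\text{and}\qquad d(p_X,p_{\hat X_t})\le P,\quad t\in[1:n].
\end{align*}
For each class $\star$, let $R_\star(D,P)$ be the infimum of all $R$ such that, for all large $n$, some code of class $\star$ and rate at most $R$ meets $(D,P)$.
\end{definition}

The following assumption is used only where it is stated.

\begin{assumption}\label{as:convex}
The function $d(p_X,\cdot)$ is convex.
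\end{assumption}

Under Assumption \ref{as:convex}, $R_\CR(D,P)=R(D,P)$ for all $D,P\ge0$ \cite{TW21}, \cite[Theorem 1]{CYWSGT22}. The other two classes are governed by the following sets.

\begin{definition}
Let $\Pi_\PR$ be the set of joint distributions of $(X,\hat X)$ for which there is a $U$ with $H(U)<\infty$ such that $X\leftrightarrow U\leftrightarrow\hat X$ is a Markov chain. Let $\Pi_\NR$ be the set of distributions of $(X_1,\phi(X^k))$, where $k\ge1$ and $\phi:\X^k\to\X$ is measurable with $H(\phi(X^k))<\infty$.
\end{definition}

Thus $\Pi_\PR$ consists of the pairs with finite common entropy in the sense of \cite{KLE14}. Both sets describe a single output symbol, and neither involves any bound on the rate other than finiteness.

\begin{theorem}\label{thm:exact}
Let $\star\in\{\PR,\NR\}$.
\begin{enumerate}
\item If $\pi\in\Pi_\star$ and $\epsilon>0$, then for all large $n$ there is a code of class $\star$ with rate at most $I(\pi)+\epsilon$ such that $p_{X_t\hat X_t}=\pi$ for every $t\in[1:n]$.
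\item Every code of class $\star$ with finite rate has $p_{X_t\hat X_t}\in\Pi_\star$ for all $t$, and its rate is at least $\frac1n\sum_tI(X_t;\hat X_t)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:exact}. For a discrete source, we slide $\phi$ cyclically along the block. This gives an output with the right statistics but too much entropy. We then permute the output into a small codebook, in a way that preserves its joint type with the source and commutes with $\sigma$. The other cases are reduced to a discrete one by inserting a discrete variable that is almost a function of the continuous one.
\end{IEEEproof}

\begin{theorem}\label{thm:general}
For every $p_X$, $\Delta$, $d$, all $D,P\ge0$, and $\star\in\{\PR,\NR\}$,
\begin{align}
R_\star(D,P)=\inf\Big\{\sum_{j=1}^m\lambda_jI(\pi_j):\ \pi_j\in\Pi_\star,\ d(p_X,q_{\pi_j})\le P,\ \sum_{j=1}^m\lambda_j\Delta(\pi_j)\le D\Big\},\label{eq:general}
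\end{align}
where $m\ge1$ and the weights $\lambda_j$ are positive and sum to one. Under Assumption \ref{as:convex},
\begin{align}
R_\PR(D,P)=\inf\{I(\pi):\ \pi\in\Pi_\PR,\ \Delta(\pi)\le D,\ d(p_X,q_\pi)\le P\}.\label{eq:pr}
\end{align}
\end{theorem}
\begin{IEEEproof}
The converse follows from part 2 of Theorem \ref{thm:exact}, with $\pi_t=p_{X_t\hat X_t}$ and $\lambda_t=1/n$.

For achievability, label the $\pi_j$ so that $\pi_1$ has the least distortion. Assign $\lfloor\lambda_jn\rfloor$ coordinates to $\pi_j$ for $j\ge2$, assign the rest to $\pi_1$, and apply part 1 to each group. The resulting code meets $(D,P)$ for all large $n$, and its rate can be made arbitrarily close to $\sum_j\lambda_jI(\pi_j)$.

Finally, $\Pi_\PR$ is convex, because the index of the mixture component can be included in $U$. Since $I(\pi)$ is convex, \eqref{eq:pr} follows.
\end{IEEEproof}

\section{On the Achievability of $R(D,P)$}\label{sec:single}

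Each output symbol of a deterministic code of finite rate has finite entropy. This suggests comparing $R_\NR$ with
\begin{align*}
R^\circ(D,P):=\inf\{I(\pi):\ H(q_\pi)<\infty,\ \Delta(\pi)\le D,\ d(p_X,q_\pi)\le P\},
\end{align*}
which is \eqref{eq:RDP} with the single extra constraint $H(\hat X)<\infty$.

\begin{theorem}\label{thm:single}
Under Assumption \ref{as:convex}, $R_\NR(D,P)\ge R^\circ(D,P)$ for all $D,P\ge0$. Equality holds in each of the following cases:
\begin{enumerate}
\item[(a)] $p_X$ is atomless;
\item[(b)] $P=0$;
\item[(c)] $\X$ is countable, $H(X)<\infty$, and $d$ is an $f$-divergence;
\item[(d)] $d(p_X,\cdot)$ is continuous in total variation, and $R^\circ(D',P')<\infty$ for some $D'<D$ and $P'<P$.
\end{enumerate}
In case (c), $R_\NR(D,P)=R(D,P)$. In case (b), for all $D\ge0$,
\begin{align}
R_\NR(D,0)=\begin{cases}R(D,0),&H(X)<\infty,\\ \infty,&H(X)=\infty.\end{cases}\label{eq:perfect}
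\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:single}.
\end{IEEEproof}

\begin{remark}
The second line of \eqref{eq:perfect} was observed in \cite{CYWSGT22}. The first line shows that it is the only obstruction at perfect perceptual quality. For finite $\X$ and $D>0$, the first line also holds for fixed-length codes (Remark \ref{rem:fixed}).
\end{remark}

\begin{remark}
The result \cite[Theorem 2]{CYWSGT22} is recovered in Remark \ref{rem:recover}. Here are two natural cases that it does not cover even for $D,P>0$.

First, take a geometric source with $d(p_X,q)=D_{\rm KL}(p_X\|q)$. Every finitely supported reconstruction has infinite divergence, yet $R_\NR=R$ by (c).

Second, take a Cauchy source with squared error and the squared $2$-Wasserstein distance. Every finitely supported reconstruction has infinite distortion. Resampling $X$ within its cell of a fine uniform partition shows that $R$ is finite, and hence continuous, for $D,P>0$. Rounding a reconstruction that is feasible for $(D-\epsilon,P-\epsilon)$ to a fine grid keeps it feasible for $(D,P)$. The rounded variable has finite entropy because $\E[\log(1+|\hat X|)]<\infty$. Thus $R_\NR=R$ for $D,P>0$ by (a).
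\end{remark}

With private randomness, no continuity of $d$ is needed.

\begin{theorem}\label{thm:private}
Let Assumption \ref{as:convex} hold. Suppose that $\Delta$ is bounded, or that $\Delta$ is a positive power of the metric of $\X$ and $\E[\Delta(X,x_0)]<\infty$ for some $x_0$. If $P\ge0$ and $R(D',P)<\infty$ for some $D'<D$, then $R_\PR(D,P)=R(D,P)$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:pr}, $R_\PR\ge R$. Mix a nearly optimal distribution with one that is feasible for $(D',P)$ and has finite mutual information. This gives $\pi$ with $I(\pi)\le R(D,P)+\epsilon$, $\Delta(\pi)<D$, and $d(p_X,q_\pi)\le P$. Let $h$ be the density of $\pi$ with respect to $p_X\otimes q_\pi$.

Take increasing finite partitions of $\X$ that generate the Borel sets. Obtain $\pi_j$ by resampling $\hat X$ from $q_\pi$ within its cell of the $j$th partition. Then $\pi_j\in\Pi_\PR$, $q_{\pi_j}=q_\pi$, and $I(\pi_j)\le I(\pi)$. The density of $\pi_j$ is the conditional expectation of $h$ given $x$ and the cell of $\hat x$. By martingale convergence, $\pi_j\to\pi$ in total variation.

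Under either hypothesis, $\Delta(x,\hat x)\le a(x)+b(\hat x)$ with $a\in L^1(p_X)$ and $b\in L^1(q_\pi)$. So $\Delta$ is uniformly integrable under the $\pi_j$, and $\Delta(\pi_j)\to\Delta(\pi)<D$. Now apply \eqref{eq:pr}.
\end{IEEEproof}

One might hope that convexity alone gives $R_\PR=R$ and $R_\NR=R^\circ$. Both statements are false, so the sets $\Pi_\star$ cannot be eliminated from Theorem \ref{thm:general}.

\begin{example}[Common randomness can be necessary]
Let $p_X$ be uniform on $\mathbb R/\mathbb Z$, let $\{r_j\}$ be dense, and put $g(z):=1+\sum_{j\ge1}2^{-j}/|z-r_j|$, where $|\cdot|$ is the distance to $0$. By the Borel--Cantelli lemma, $g$ is finite almost everywhere, but it is not integrable on any interval. Redefine $g$ to be $1$ where it is infinite and $0$ at $z=0$, and let $\Delta(x,\hat x):=g(\hat x-x)$.

For large $D$, the set $\{g\le D\}$ has positive measure. Adding to $X$ an independent noise that is uniform on this set gives $R_\CR(D,0)=R(D,0)<\infty$.

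Now let $\pi\in\Pi_\PR$ have uniform marginals. Given a value of $U$ of positive probability, $X$ and $\hat X$ are independent with bounded densities. Hence $\hat X-X$ has a continuous conditional density, which is bounded away from zero on some interval. It follows that $\Delta(\pi)=\infty$. So $R_\PR(D,0)=\infty$ for every $D$.
\end{example}

\begin{example}[An arithmetic obstruction]\label{ex:arith}
Let $p_X=(\frac12,\frac14,\frac14)$, let $\Delta$ be the Hamming distortion, and put $v:=(1+\sqrt2,-1,-\sqrt2)$. Let $d(p,q)$ be the total variation distance if $q-p\in\mathbb Rv$, and $\infty$ otherwise. Assumption \ref{as:convex} holds.

Every member of $\Pi_\NR$ has rational entries, and $p_X$ is the only rational point of $p_X+\mathbb Rv$. Hence $R_\NR(D,P)=R(D,0)$ for every finite $P$, and this is positive for $D<\frac58$. On the other hand, an independent reconstruction with distribution $p_X+sv$ has distortion $\frac58-\frac{1+\sqrt2}4s$. So for each finite $P>0$ and all $D$ slightly below $\frac58$,
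\begin{align*}
R(D,P)=R^\circ(D,P)=R_\PR(D,P)=0<R_\NR(D,P).
\end{align*}
\end{example}

\section{Redundancy for Finite Alphabets}\label{sec:red}

We next ask whether randomness helps at a finer scale than the rate. Fix $(D,P)$, and let $L_\star(n)$ be the infimum of $H(Z|Q)$ over the codes of class $\star$ and length $n$ that meet $(D,P)$. Clearly $L_\CR(n)\le L_\PR(n)\le L_\NR(n)$.

\begin{assumption}\label{as:finite}
The alphabet $\X$ is finite, $p_X$ has full support, and $d(p_X,\cdot)$ is lower semicontinuous and is finite in a neighborhood of $p_X$.
\end{assumption}

Let $\B(\pi):=\{b:q_\pi(b)>0,\ \pi(\cdot|b)\ne p_X\}$ be the set of output letters that carry information about the source. Define
\begin{align*}
\theta:=\min\{q_\pi(\B(\pi)):\ \pi\text{ attains }R(D,P)\}.
\end{align*}

\begin{theorem}\label{thm:red}
Let Assumptions \ref{as:convex} and \ref{as:finite} hold, and let $D>0$, $P\ge0$, and $R(D,P)>0$. As $n\to\infty$,
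\begin{align*}
nR(D,P)+\Big(\frac\theta2-o(1)\Big)\log n\le L_\CR(n)\le L_\NR(n)\le nR(D,P)+\frac\theta2\log n+O(1).
\end{align*}
If $P=0$, then for each $\star\in\{\CR,\PR,\NR\}$,
\begin{align*}
L_\star(n)=nR(D,0)+\frac\theta2\log n+O(1).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:red}. Closing a codebook under cyclic shifts adds $\log n$ bits, so a different construction is used. We show that a single realization of a randomized code nearly has the right statistics in every coordinate of every typical type class. The remaining errors are then removed by counting.
\end{IEEEproof}

\begin{remark}
Logarithmic redundancy in lossy coding goes back to \cite{ZYW97}. Sriramu and Wagner \cite{SW24} determined it for exact channel synthesis with common randomness. For lossy coding under an average distortion constraint and no perception constraint, the coefficient $\theta/2$ is due to Fan \cite{Fan26}. Theorem \ref{thm:red} shows that a coefficient of the same form applies under a perception constraint, and that deterministic codes attain it even when all $n$ output marginals are prescribed exactly.
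\end{remark}

\section{Conclusion}\label{sec:conc}

Under a per-symbol perception constraint, randomness affects only which input-output distributions are feasible. Every feasible distribution costs exactly its mutual information. This determines $R_\NR$ and $R_\PR$ without regularity assumptions, and it settles the case $P=0$ for deterministic codes. Two limitations remain. For sources with atoms outside the cases of Theorem \ref{thm:single}, the formula \eqref{eq:general} involves the unbounded window length $k$; Example \ref{ex:arith} shows that it cannot in general be replaced by $R^\circ$. For $P>0$, the bounds of Theorem \ref{thm:red} match only up to $o(\log n)$.

\appendices

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

For $Y$ with $H(Y)<\infty$, define
\begin{align*}
\eta_Y(\delta):=\sup\{H(B)+\Pp(B=1)H(Y|B=1)\},
\end{align*}
where the supremum is over binary $B$ jointly distributed with $Y$ such that $\Pp(B=1)\le\delta$. By Gibbs' inequality, $\Pp(B=1)H(Y|B=1)\le\E[-B\log p_Y(Y)]$. Since $\log p_Y(Y)$ is integrable, $\eta_Y(\delta)\to0$ as $\delta\to0$.

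\begin{lemma}\label{lem:cover}
Let $\mathcal S$ and $\mathcal V$ be finite. There is a constant $\kappa$ such that, for every $n$, some map $\Psi:\mathcal S^n\times\mathcal V^n\to\mathcal V^n$ has the following properties:
\begin{enumerate}
\item $\Psi(\sigma s^n,\sigma v^n)=\sigma\Psi(s^n,v^n)$;
\item $(s^n,\Psi(s^n,v^n))$ and $(s^n,v^n)$ have the same joint type;
\item on the pairs of joint type $\tau$, $\Psi$ takes at most $(n+1)^\kappa2^{nI(\tau)}$ values.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We first recall type covering \cite{CK11}. Let $\tau$ be a joint type of length $m$, and put $c:=|\mathcal S||\mathcal V|$. Fix $s^m$ of type $\tau_S$. A uniformly chosen word of type $\tau_V$ has joint type $\tau$ with $s^m$ with probability at least $(m+1)^{-c}2^{-mI(\tau)}$. By a union bound, there is a set $\mathcal C_m(\tau)$ of at most
\begin{align*}
\big\lceil(m+1)^c(m\ln|\mathcal S|+1)2^{mI(\tau)}\big\rceil
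\end{align*}
words that contains such a partner for every $s^m$ of type $\tau_S$.

Choose a representative $(s^n,v^n)$ of each orbit of $\sigma$. If its least period is $m$, it consists of $n/m$ copies of $(s^m,v^m)$, and both pairs have the same joint type $\tau$. Pick a partner of $s^m$ in $\mathcal C_m(\tau)$, let $u^n$ consist of $n/m$ copies of it, and set $\Psi(\sigma^js^n,\sigma^jv^n):=\sigma^ju^n$. This is well defined because $\sigma^mu^n=u^n$. Properties 1 and 2 are immediate. The number of values in property 3 is at most $\sum_mm|\mathcal C_m(\tau)|$, where $m$ ranges over the divisors of $n$ for which $\tau$ is a type of length $m$.
\end{IEEEproof}

\begin{lemma}\label{lem:rearrange}
Let $(A,Y)$ be discrete with $H(Y)<\infty$, and fix $k$. For each large $n$, let $(A^n,Y^n)$ have a $\sigma$-invariant distribution with $p_{A_tY_t}=p_{AY}$. Suppose that each $(A_t,Y_t)$ is independent of $(A_s,Y_s)$ for all but at most $2k$ indices $s$. Then for every $\epsilon>0$ and all large $n$, there is a function $\hat Y^n$ of $(A^n,Y^n)$ such that
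\begin{align*}
p_{A_t\hat Y_t}=p_{AY},\quad t\in[1:n],\qquad H(\hat Y^n)\le n(I(A;Y)+\epsilon).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Choose a finite set $F$ of pairs. Let $B$ indicate the event $(A,Y)\notin F$, and put $\delta:=\Pp(B=1)$. With $*$ a new symbol, define
\begin{align*}
(S,V,E):=\begin{cases}(A,Y,*),&B=0,\\(*,*,Y),&B=1,\end{cases}
\end{align*}
and define $(B_t,S_t,V_t,E_t)$ from $(A_t,Y_t)$ in the same way. Then $S$ and $V$ are finitely valued, $H(E)\le\eta_Y(\delta)$, and
\begin{align*}
I(S;V)\le I(A,B;Y,B)\le I(A;Y)+2\eta_Y(\delta).
\end{align*}

Let $\hat V^n:=\Psi(S^n,V^n)$. Since joint types are preserved, $\hat V_t=*$ exactly when $B_t=1$. Put $\hat Y_t:=\hat V_t$ if $B_t=0$, and $\hat Y_t:=Y_t$ otherwise. Then $(A^n,\hat Y^n)$ has the same joint type as $(A^n,Y^n)$, and the construction commutes with $\sigma$. Hence $p_{A_t\hat Y_t}$ does not depend on $t$. It therefore equals the expected joint type, which is $p_{AY}$.

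Let $\Gamma$ be the joint type of $(S^n,V^n)$. Its entries have variance at most $2k/n$, so $\E[I(\Gamma)]\to I(S;V)$. Since $\hat Y^n$ is a function of $(\hat V^n,E^n)$,
\begin{align*}
H(\hat Y^n)\le H(\Gamma)+\kappa\log(n+1)+n\E[I(\Gamma)]+nH(E)\le n\big(I(A;Y)+3\eta_Y(\delta)+o(1)\big).
\end{align*}
Choose $F$ so that $3\eta_Y(\delta)<\epsilon$.
\end{IEEEproof}

The next lemma splits a distribution into a structured part and a small remainder, a device familiar from the study of exact common information \cite{KLE14,YT20}.

\begin{lemma}\label{lem:split}
Let $A$ take values in a Polish space, and let $H(U)<\infty$. For every $\epsilon>0$, there is an $S$ jointly distributed with $(A,U)$ such that $H(S)<\infty$, $H(S|A)\le\epsilon$, and $A\leftrightarrow S\leftrightarrow U$ is a Markov chain.
\end{lemma}
\begin{IEEEproof}
Assume that $U$ takes values in $\{1,2,\ldots\}$, and fix $N$. Put $v_u(a):=\lfloor N^2p_{U|A}(u|a)\rfloor/N^2$ for $u\le N$, and $v_u(a):=0$ for $u>N$. The vector $v(a):=(v_u(a))_u$ takes finitely many values. Given $(A,U)=(a,u)$, let $B=0$ with probability $v_u(a)/p_{U|A}(u|a)$, and let $B=1$ otherwise. Then
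\begin{align*}
\Pp(B=1)\le\delta_N:=\frac1N+\Pp(U>N).
\end{align*}

Set $S:=(0,v(A))$ if $B=0$, and $S:=(1,U)$ if $B=1$. For measurable $C$,
\begin{align*}
\Pp(A\in C,\ U=u,\ S=(0,v))=\Pp(A\in C,\ v(A)=v)\,v_u,
\end{align*}
which is a product. Given $S=(1,u)$, the variable $U$ is constant. This proves the Markov property.

Finally, $S$ is a function of $v(A)$ and the product $BU$, and $H(BU)\le\eta_U(\delta_N)$. Take $N$ large.
\end{IEEEproof}

\begin{lemma}\label{lem:random}
Let $Y$ be jointly distributed with $X$, with $H(Y)<\infty$. For every $\epsilon>0$ and all large $n$, there is a channel from $X^n$ to a sequence $\hat Y^n$ such that $p_{X_t\hat Y_t}=p_{XY}$ for all $t$ and $H(\hat Y^n)\le n(I(X;Y)+\epsilon)$.
\end{lemma}
\begin{IEEEproof}
Lemma \ref{lem:split} gives a discrete $S$ with $X\leftrightarrow S\leftrightarrow Y$ and
\begin{align*}
I(S;Y)\le I(X;Y)+H(S|X)\le I(X;Y)+\frac\epsilon2.
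\end{align*}
Draw $(S_t,Y_t)$ from $p_{SY|X}(\cdot|X_t)$, independently for each $t$, and apply Lemma \ref{lem:rearrange} to $(S^n,Y^n)$. Given $(S^n,Y^n)$, the symbol $X_t$ has distribution $p_{X|S}(\cdot|S_t)$. Since $\hat Y^n$ is a function of $(S^n,Y^n)$, we get $p_{X_tS_t\hat Y_t}=p_{X|S}\,p_{SY}=p_{XSY}$.
\end{IEEEproof}

We now prove Theorem \ref{thm:exact}.

\emph{Part 2.} We have $H(Z)\ge I(X^n;\hat X^n)\ge\sum_tI(X_t;\hat X_t)$. For class $\PR$, take $U=Z$. For class $\NR$, the symbol $\hat X_t$ is a function of $X^n$ with entropy at most $H(Z)$, and we may move $X_t$ to the first position.

\emph{Part 1 for class $\PR$.} Let $X\leftrightarrow U\leftrightarrow\hat X$ with $H(U)<\infty$. Apply Lemma \ref{lem:split} to $(\hat X,U)$, and call the resulting variable $Y$. Under the distribution $p_{X|U}\,p_{UY\hat X}$, the pair $(X,\hat X)$ has distribution $\pi$, and $X\leftrightarrow U\leftrightarrow Y\leftrightarrow\hat X$ is a Markov chain. Moreover,
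\begin{align*}
I(X;Y)\le I(X;\hat X)+H(Y|\hat X)\le I(\pi)+\frac\epsilon2.
\end{align*}
The encoder sends the sequence $\hat Y^n$ of Lemma \ref{lem:random}. The decoder draws $\hat X_t$ from $p_{\hat X|Y}(\cdot|\hat Y_t)$.

\emph{Part 1 for class $\NR$, discrete source.} Let $\pi$ be the distribution of $(X_1,\phi(X^k))$. Apply Lemma \ref{lem:rearrange} with $A_t:=X_t$ and $Y_t:=\phi(X_t,\ldots,X_{t+k-1})$, where indices are taken modulo $n$. Then $Z:=\hat X^n:=\hat Y^n$ is a function of $X^n$ with the required properties.

\emph{Part 1 for class $\NR$, non-discrete source.} Let $\beta<1$ be the total mass of the atoms of $p_X$, and fix $\ell\ge k$. Let $B$ indicate the event that $X_1,\ldots,X_\ell$ are all atoms, so that $\Pp(B=1)=\beta^\ell$. Put $Y:=\phi(X_{\ell+1},X^{k-1})$. The pair $(X_{\ell+1},Y)$ has distribution $\pi$. Let $\pi^0$ be its conditional distribution given $B=0$. This has first marginal $p_X$ and finite output entropy.

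Given $B=0$, the distribution of $X^\ell$ is atomless. Hence some measurable function $W$ of $X^\ell$ is conditionally uniform on $[0,1]$. Define the output as follows.
\begin{itemize}
\item For $t\le\ell$, let $\hat X_t:=\phi(X_t,X_{\ell+1}^{\ell+k-1})$.
\item If $B=1$, let $\hat X_t:=\phi(X_t,X^{k-1})$ for $t>\ell$.
\item If $B=0$, obtain $\hat X_{\ell+1}^n$ from $X_{\ell+1}^n$ by the channel of Lemma \ref{lem:random} for $\pi^0$, with $W$ as its only source of randomness.
\end{itemize}
Then $Z:=\hat X^n$ is a function of $X^n$. For $t>\ell$, the pairs $(X_t,\hat X_t)$ and $(X_{\ell+1},Y)$ have the same conditional distribution given $B$. So $p_{X_t\hat X_t}=\pi$ for every $t$.

Since $\Pp(B=0)I(\pi^0)\le I(X_{\ell+1};Y|B)\le I(\pi)+H(B)$, we have for large $n$
\begin{align*}
H(\hat X^n)&\le\ell H(Y)+1+(n-\ell)\Big[\Pp(B=0)\Big(I(\pi^0)+\frac\epsilon3\Big)+\Pp(B=1)H(Y|B=1)\Big]\\
&\le\ell H(Y)+1+n\Big[I(\pi)+\frac\epsilon3+\eta_Y(\beta^\ell)\Big].
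\end{align*}
Choose $\ell$ with $\eta_Y(\beta^\ell)\le\epsilon/3$, and then take $n$ large. This completes the proof.

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

For any feasible choice in \eqref{eq:general} with $\star=\NR$, the mixture $\sum_j\lambda_j\pi_j$ has finite output entropy. By convexity it is feasible for $R^\circ(D,P)$, and its mutual information is at most $\sum_j\lambda_jI(\pi_j)$. Hence $R_\NR\ge R^\circ\ge R$.

If $p_X$ is a point mass, all these quantities vanish. So assume that $\mu:=\sup_xp_X(\{x\})<1$.

\begin{lemma}\label{lem:approx}
Let $H(q_\pi)<\infty$ and $\Delta(\pi)<\infty$. There are $\pi_k\in\Pi_\NR$, $k\ge2$, such that $\pi_k\ll\pi$, $\pi_k\to\pi$ in total variation, $\limsup_k\Delta(\pi_k)\le\Delta(\pi)$, and $\limsup_kI(\pi_k)\le I(\pi)$. If $p_X$ is atomless, then $\pi_k=\pi$.
\end{lemma}
\begin{IEEEproof}
For $y$ in the support of $q_\pi$, put $g(x,y):=\Delta(x,y)-\log q_\pi(y)$. This function is nonnegative and $\pi$-integrable. For each $x$, the sublevel sets of $g(x,\cdot)$ are finite. So the support can be listed in nondecreasing order of $g(x,\cdot)$, with ties broken by a fixed enumeration. For $u\in[0,1)$, let $G(x,u)$ be the first $y$ in this list at which the cumulative sum of $\pi(\cdot|x)$ exceeds $u$. Then $G$ is measurable, $\pi(G(x,u)|x)>0$, and $g(x,G(x,u))$ is nondecreasing in $u$.

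Let $T$ be the image of $X_2^k$ under a Borel injection into $\mathbb R$, and let $F$ be its distribution function. Put
\begin{align*}
W_k:=F(T-),\qquad W:=W_k+V\,(F(T)-F(T-)),
\end{align*}
where $V$ is uniform on $[0,1]$ and independent of the source. Then $W$ is uniform and independent of $X_1$, and $0\le W-W_k\le\mu^{k-1}$. Let $Y:=G(X_1,W)$ and $Y_k:=G(X_1,W_k)$. The pair $(X_1,Y)$ has distribution $\pi$. Let $\pi_k$ be the distribution of $(X_1,Y_k)$. Then $\pi_k\ll\pi$, and $\pi_k=\pi$ if $\mu=0$.

We have $g(X_1,Y_k)\le g(X_1,Y)$. Hence $H(Y_k)\le\E[-\log q_\pi(Y_k)]<\infty$, and so $\pi_k\in\Pi_\NR$.

Let $B$ indicate the event $Y_k\ne Y$. By dominated convergence,
\begin{align*}
\Pp(B=1)\le\E\Big[\sum_y\min\{\pi(y|X_1),\mu^{k-1}\}\Big]\to0.
\end{align*}
Therefore $\pi_k\to\pi$ in total variation, and $\epsilon_k:=\E[Bg(X_1,Y_k)]\le\E[Bg(X_1,Y)]\to0$. Finally, $\Delta(\pi_k)\le\Delta(\pi)+\epsilon_k$, and by Gibbs' inequality
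\begin{equation*}
I(\pi_k)-I(\pi)\le H(Y_k|Y)\le H(B)+\epsilon_k.
\end{equation*}
\end{IEEEproof}

Combining Lemma \ref{lem:approx} with Theorem \ref{thm:general} gives the following criterion. If $H(q_\pi)<\infty$, $\Delta(\pi)<D$, and $d(p_X,q_\pi)<P$, then
\begin{align}
d(p_X,q_{\pi_k})\to d(p_X,q_\pi)\quad\Longrightarrow\quad R_\NR(D,P)\le I(\pi).\label{eq:criterion}
\end{align}

We also need the fact that $I(\pi)$ is continuous in total variation when $H(X)<\infty$. To see this, couple $(X,Y)\sim\pi$ and $(X',Y')\sim\pi'$ so that the indicator $B$ of $(X,Y)\ne(X',Y')$ has mean $\delta$. Conditioning on $B$ gives $H(X|Y)\le H(X'|Y')+\eta_X(\delta)$. By symmetry,
\begin{align}
|I(\pi)-I(\pi')|\le\eta_X(\delta).\label{eq:cont}
\end{align}

\emph{Case (a).} By Lemma \ref{lem:approx}, every $\pi$ that is feasible for $R^\circ(D,P)$ belongs to $\Pi_\NR$. Apply Theorem \ref{thm:general}.

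\emph{Case (b).} If $H(X)=\infty$, then $R^\circ(D,0)=\infty$. Let $H(X)<\infty$, and let $\pi$ satisfy $q_\pi=p_X$ and $\Delta(\pi)\le D$. Its off-diagonal part $m$ is a circulation on the support of $p_X$, meaning that $\sum_bm(a,b)=\sum_bm(b,a)$ for all $a$.

Every circulation $m'$ with $0\le m'\le m$ is the off-diagonal part of a unique joint distribution $\pi'$. This distribution has $q_{\pi'}=p_X$ and $\Delta(\pi')\le D$. If $m'\to m$ pointwise, then $\pi'\to\pi$ in total variation by dominated convergence, and $I(\pi')\to I(\pi)$ by \eqref{eq:cont}. It therefore suffices to approximate $m$ from below by circulations that arise from members of $\Pi_\NR$.

First restrict $m$ to $F\times F$, with $F$ finite, and let $\delta_F$ be the discarded mass. The total excess of outflow over inflow is at most $\delta_F$. By the flow decomposition theorem \cite[Theorem 3.5]{AMO93}, the restricted flow is a nonnegative combination of directed cycles and of simple paths, where the total weight of the paths equals that excess. Deleting the paths lowers each entry by at most $\delta_F$. After scaling down slightly, we obtain circulations
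\begin{align*}
m'=\sum_c\alpha_c1_c\le m,\qquad\sum_bm'(a,b)<p_X(a)\ \text{ for all }a\text{ in the support},
\end{align*}
that approximate $m$ pointwise. Here the sum is finite, and $1_c$ is the indicator of the edges of the cycle $c$. We may assume $m'\ne0$, since $\diag(p_X)\in\Pi_\NR$.

Call a type $\gamma$ of length $k$ good if $\gamma(a)\ge\sum_bm'(a,b)$ for all $a$. For such a type, with type class $T_\gamma$, put $N_\gamma:=\sum_c\lfloor\alpha_c|T_\gamma|\rfloor1_c$. Exactly $\gamma(a)|T_\gamma|$ words of $T_\gamma$ begin with $a$. Among them, choose disjoint sets of sizes $N_\gamma(a,b)$, $b\ne a$, and set $\phi:=b$ on the set associated with $b$. On all other words, set $\phi(x^k):=x_1$.

Words of the same type are equally likely. So the distribution of $(X_1,\phi(X^k))$ has off-diagonal part
\begin{align*}
\sum_{\gamma\text{ good}}\Pp(X^k\in T_\gamma)\,\frac{N_\gamma}{|T_\gamma|}.
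\end{align*}
This is a circulation bounded above by $m'$. In particular $\phi(X^k)\sim p_X$, so the distribution belongs to $\Pi_\NR$. A good type contains at least two letters, so $|T_\gamma|\ge k$. By the law of large numbers, the circulation converges to $m'$ as $k\to\infty$. This proves \eqref{eq:perfect}.

\emph{Case (c).} Write $p:=p_X$ and $d(p,q)=\sum_bp(b)f(q(b)/p(b))$. Here $f:(0,\infty)\to[0,\infty)$ is convex with $f(1)=0$, $f(0)$ is the limit at $0$, and a term with $p(b)=0$ equals $q(b)f'(\infty)$. The case $P=0$ is covered by (b), and the case $D=0$ by lossless coding. So let $D,P>0$. Let $(X,\hat X)\sim\pi$ be feasible in \eqref{eq:RDP}, and put $q:=q_\pi$.

For finite $F$, let $Y_F:=\hat X$ if both $X$ and $\hat X$ lie in $F$, and let $Y_F:=X$ otherwise. For $\lambda\in(0,1)$, put $\pi':=(1-\lambda)p_{XY_F}+\lambda\,\diag(p)$. Then $H(q_{\pi'})<\infty$, $\Delta(\pi')\le(1-\lambda)D$, and
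\begin{align*}
\lambda p\le q_{\pi'}\le(1-\lambda)q+p.
\end{align*}
By the convexity of $f$, the $b$th term of $d(p,q_{\pi'})$ is at most the $b$th term of $d(p,q)$ plus $p(b)[f(\lambda)+\lambda f(1/\lambda)]$. Dominated convergence then gives, as $F\uparrow\X$,
\begin{align*}
d(p,q_{\pi'})\to d(p,(1-\lambda)q+\lambda p)\le(1-\lambda)P.
\end{align*}

Fix $F$ with $d(p,q_{\pi'})<P$, and apply Lemma \ref{lem:approx} to $\pi'$. Since $\pi'_k\ll\pi'$, the marginal $q_{\pi'_k}$ agrees with $p$ outside $F$ and vanishes wherever $q_{\pi'}$ does. The finitely many remaining terms of the divergence are continuous at $q_{\pi'}$. Hence \eqref{eq:criterion} gives $R_\NR(D,P)\le I(\pi')$. Let $F\uparrow\X$ and then $\lambda\to0$, and use \eqref{eq:cont}. We obtain $R_\NR(D,P)\le I(\pi)$, so $R_\NR(D,P)=R(D,P)$.

\emph{Case (d).} Mix a nearly optimal distribution for $R^\circ(D,P)$ with a small amount of one that is feasible for $R^\circ(D',P')$. Both constraints become strict, the output entropy stays finite, and the mutual information increases by an arbitrarily small amount. Now apply \eqref{eq:criterion}. This completes the proof.

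\begin{remark}\label{rem:recover}
The assumptions of \cite[Theorem 2]{CYWSGT22} provide, for $D,P>0$ and small $\epsilon$, a distribution $\pi$ with finitely supported output such that $I(\pi)\le R(D-2\epsilon,P-2\epsilon)+\epsilon$, $\Delta(\pi)<D$, and $d(p_X,q_\pi)<P$. They also make $d(p_X,\cdot)$ convex and finite on the distributions with the same support as $q_\pi$, and hence continuous there. So \eqref{eq:criterion} applies. Since $R$ is finite and convex for positive budgets, letting $\epsilon\to0$ gives $R_\NR(D,P)=R(D,P)$.
\end{remark}

\begin{remark}\label{rem:fixed}
For finite $\X$ and $D>0$, fixed-length deterministic codes also achieve $R(D,0)$. Discard the letters of probability zero. Mixing an optimal distribution with $\diag(p_X)$ gives $\pi$ with $q_\pi=p_X$, a positive diagonal, $\Delta(\pi)<D$, and $I(\pi)\le R(D,0)+\epsilon$. Write its off-diagonal part as $\sum_c\alpha_c1_c$.

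Call $x^n$ regular if its $n$ shifts are distinct and its type $\gamma$ is within $n^{-1/4}$ of $p_X$. Some two shifts coincide with probability at most $n\mu^{n/2}$, so $X^n$ is regular with probability tending to one. For such $\gamma$, let $\tau_\gamma$ be the joint type with both marginals equal to $\gamma$ and off-diagonal part $\frac1n\sum_c\lfloor n\alpha_c\rfloor1_c$. Then $\tau_\gamma\to\pi$ uniformly.

Map a representative of each regular orbit to a partner in $\mathcal C_n(\tau_\gamma)$. Map a representative of any other orbit, of least period $m$, to $n/m$ copies of its first $m$ letters in sorted order. Extend the map by shifts. It preserves types and commutes with $\sigma$, so $p_{\hat X_t}=p_X$ for all $t$. Its distortion tends to $\Delta(\pi)$, and it takes at most $2^{n(I(\pi)+o(1))}$ values.
\end{remark}

\section{Proof of Theorem \ref{thm:red}}\label{app:red}

Write $p:=p_X$ and $R:=R(D,P)$. The set $\mathcal F$ of feasible joint distributions in \eqref{eq:RDP} is convex and compact. So the set $\mathcal F^*$ of minimizers is nonempty and compact. Letters of $\B(\pi)$ stay in $\B(\pi')$ for $\pi'$ near $\pi$. Hence $q_\pi(\B(\pi))$ is lower semicontinuous, and the minimum defining $\theta$ is attained. Since $R>0$, we have $\theta>0$.

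Every $\pi\in\mathcal F^*$ satisfies
\begin{align}
\pi(a,b)>0\quad\text{whenever }q_\pi(b)>0.\label{eq:positive}
\end{align}
Indeed, since $D>0$, the set $\mathcal F$ contains a strictly positive mixture $\pi^0$ of $\diag(p)$ and $p\otimes p$. Replace $\pi$ by $(1-\lambda)\pi+\lambda\pi^0$ in the sum
\begin{align*}
I(\pi)=H(p)+\sum_{a,b}\pi(a,b)\log\frac{\pi(a,b)}{q_\pi(b)}.
\end{align*}
A term violating \eqref{eq:positive} changes by $\pi^0(a,b)\lambda\log\lambda+O(\lambda)$, and every other term changes by $O(\lambda)$. For small $\lambda$, a violation would contradict minimality.

\subsection{Converse}

Take a code of finite rate that meets $(D,P)$. By convexity, $\bar\pi:=\frac1n\sum_tp_{X_t\hat X_t}$ lies in $\mathcal F$. Let $\nu$ be a joint distribution with $\bar\pi\ll\nu$, and put $\imath(a,b):=\log(\nu(a|b)/p(a))$. Let $\B$ be a set of letters $b$ for which $\imath(\cdot,b)$, under $\nu(\cdot|b)$, is bounded in absolute value by $c$ and has variance at least $1/c$. We claim that
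\begin{align}
H(Z|Q)\ge n\,\E_{\bar\pi}[\imath]+\frac12q_{\bar\pi}(\B)\log n-C,\label{eq:lower}
\end{align}
where $C$ depends only on $c$.

Define
\begin{align*}
M:=-\log p_{Z|Q}(Z|Q)-\sum_t\imath(X_t,\hat X_t),
\end{align*}
so that $H(Z|Q)=n\E_{\bar\pi}[\imath]+\E[M]$. Condition on $(Q,Z,\hat X^n)$, and let $N$ be the number of $t$ with $\hat X_t\in\B$. Since $X^n\leftrightarrow(Z,Q)\leftrightarrow\hat X^n$, each possible value $x^n$ of the source has conditional probability at most
\begin{align*}
\frac{p^n(x^n)}{p_{Z|Q}(Z|Q)}=2^{M}\prod_t\nu(x_t|\hat X_t),
\end{align*}
where $M$ is evaluated at $x^n$.

Under the product distribution $\prod_t\nu(\cdot|\hat X_t)$, apply the Berry--Esseen theorem to the $N$ terms of $M$ with $\hat X_t\in\B$. The remaining terms are independent of these. It follows that $M$ falls in any unit interval with probability at most $C_1/\sqrt{N+1}$, where $C_1$ depends only on $c$. Summing over the intervals $(l-i-1,l-i]$, $i\ge0$, gives
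\begin{align*}
\Pp(M\le l\,|\,Q,Z,\hat X^n)\le\frac{2C_1\,2^l}{\sqrt{N+1}},\qquad l\in\mathbb R.
\end{align*}
Integrating this tail yields $\E[M]\ge\frac12\E[\log(N+1)]-2C_1\log e$. By concavity, $\log(N+1)\ge\frac Nn\log(n+1)$. Since $\E[N]=nq_{\bar\pi}(\B)$, this proves \eqref{eq:lower}.

Let $P=0$. Take for $\nu$ a minimizer attaining $\theta$, and let $\B:=\B(\nu)$. By \eqref{eq:positive}, $\nu$ is strictly positive, and $\imath(\cdot,b)$ is nonconstant for $b\in\B$. On $\mathcal F$ we have $I(\pi)=D_{\rm KL}(\pi\|p\otimes p)$. The derivative of this function at $\nu$ in the direction $\bar\pi-\nu$ is $\E_{\bar\pi}[\imath]-R$, which is nonnegative by minimality. Also $q_{\bar\pi}(\B)=p(\B)=\theta$. So \eqref{eq:lower} gives $L_\CR(n)\ge nR+\frac\theta2\log n-O(1)$.

For general $P$, suppose that for some $\delta>0$ and infinitely many $n$ there are codes meeting $(D,P)$ with $H(Z|Q)\le nR+(\frac\theta2-\delta)\log n$. Denote their averaged distributions by $\bar\pi_n$. Using \eqref{eq:lower} with $\nu=\bar\pi_n$ and $\B=\emptyset$ shows that $I(\bar\pi_n)\to R$. Along a subsequence, $\bar\pi_n\to\pi\in\mathcal F^*$.

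Now use \eqref{eq:lower} with $\nu=\bar\pi_n$ and $\B=\B(\pi)$. By \eqref{eq:positive}, one constant $c$ works for all large $n$ in the subsequence. Since $I(\bar\pi_n)\ge R$ and $q_{\bar\pi_n}(\B)\to q_\pi(\B(\pi))\ge\theta$, we reach a contradiction.

\subsection{Achievability}

Fix $\pi\in\mathcal F^*$ attaining $\theta$, and put $q:=q_\pi$ and $\B:=\B(\pi)$. Let $\Gamma$ be the type of $X^n$.

\emph{Step 1: Test channels.} For a distribution $\gamma$ on $\X$, let $q_\gamma:=\gamma$ if $P=0$, and $q_\gamma:=q$ if $P>0$. Define
\begin{align*}
\pi_\gamma:=\gamma\otimes q_\gamma+\pi-p\otimes q,\qquad\theta_\gamma:=q_\gamma(\B).
\end{align*}
The marginals of $\pi_\gamma$ are $\gamma$ and $q_\gamma$. For $b\notin\B$, we have $\pi_\gamma(a,b)=\gamma(a)q_\gamma(b)$. By \eqref{eq:positive}, for $\gamma$ in a small closed ball $\N$ around $p$,
\begin{align*}
w_\gamma(b|a):=\frac{\pi_\gamma(a,b)}{\gamma(a)\theta_\gamma},\qquad b\in\B,
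\end{align*}
is a channel from $\X$ to $\B$ whose entries are bounded away from zero. Let $r:=q(\cdot|\B)$ and $J(\gamma):=\sum_a\gamma(a)D_{\rm KL}(w_\gamma(\cdot|a)\|r)$. The function $J$ is smooth on $\N$, and $\theta J(p)=R$.

Since $R>0$, the rows of $w_p$ are not all equal. Put $\beta_\gamma(a,a'):=\sum_b\sqrt{w_\gamma(b|a)w_\gamma(b|a')}$. After shrinking $\N$, there is a constant $\zeta<1$ with
\begin{align}
\sum_{a,a'}\gamma(a)\gamma(a')\beta_\gamma(a,a')\le\zeta,\qquad\gamma\in\N.\label{eq:bhat}
\end{align}

\emph{Step 2: A random map.} We use the exponential race of \cite{LEG18}. Let $E_y$, $y\in\B^n$, be independent exponential variables with mean one. For $x\in\X^n$ of type $\gamma\in\N$, let $y^*(x)$ minimize $E_y/w_\gamma^n(y|x)$. Then $y^*(x)\sim w^n_\gamma(\cdot|x)$. Choose a mode independently for each such $x$ and independently of the $E_y$, and set
\begin{align*}
f(x):=\begin{cases}
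x&\text{with probability }\frac1n,\\
(b,\ldots,b)&\text{with probability }(1-\frac1n)q_\gamma(b),\quad b\notin\B,\\
y^*(x)&\text{with probability }(1-\frac1n)\theta_\gamma.
\end{cases}
\end{align*}
If the type of $x$ is not in $\N$, set $f(x):=x$.

\emph{Step 3: Concentration.} For a type $\gamma\in\N$, let $\hat\pi_{\gamma,t}(a,b)$ be the fraction of $x\in T_\gamma$ with $(x_t,f(x)_t)=(a,b)$. The mean of $\hat\pi_{\gamma,t}$ is $(1-\frac1n)\pi_\gamma+\frac1n\diag(\gamma)$.

To bound the variance, take distinct $x,x'\in T_\gamma$, and let $A:=\{y:w_\gamma^n(y|x)>w_\gamma^n(y|x')\}$. Restrict the race for $x$ to $A$, and restrict the race for $x'$ to $A^c$, using a fixed word if the set is empty. The two outputs become independent. The probabilities that they change add up to at most
\begin{align*}
w_\gamma^n(A^c|x)+w_\gamma^n(A|x')=\sum_y\min\{w_\gamma^n(y|x),w_\gamma^n(y|x')\}\le\prod_s\beta_\gamma(x_s,x'_s).
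\end{align*}
So the covariance of the two indicators counted by $\hat\pi_{\gamma,t}(a,b)$ is at most $2\prod_s\beta_\gamma(x_s,x'_s)$. This bound is trivial for $x=x'$. The uniform distribution on $T_\gamma$ is at most $(n+1)^{|\X|}\gamma^n$. Hence, by \eqref{eq:bhat},
\begin{align*}
\mathrm{Var}(\hat\pi_{\gamma,t}(a,b))\le2(n+1)^{2|\X|}\zeta^n.
\end{align*}
Let $\mathcal G$ be the event that every $\hat\pi_{\gamma,t}(a,b)$ is within $n^{-4}$ of its mean. There are only polynomially many such quantities, so Chebyshev's inequality gives $\Pp(\mathcal G)=1-O(n^{-2})$.

\emph{Step 4: Description length.} Fix $x$ of type $\gamma\in\N$, and write $y^*:=y^*(x)$. Let $K$ be the rank of $y^*$ when $\B^n$ is sorted by increasing $E_y/r^n(y)$. Put $\jmath:=\log(w_\gamma^n(y^*|x)/r^n(y^*))$.

As in \cite{LEG18,LA21}, we have $\E[K|y^*]\le1+2^{\jmath}$. To see this, note that the minimum value $\Theta$ of the race has mean one and is independent of $y^*$. Given $(y^*,\Theta)$, each other $E_y$ is a nonnegative constant plus an exponential variable with mean one. So $y$ precedes $y^*$ with conditional probability at most $r^n(y)\Theta2^{\jmath}$, and we sum over $y$.

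Let $\Lambda:=\lceil\log(K+2^{\jmath})\rceil$. Then $K\le2^\Lambda$ and $\Lambda\ge\jmath$. By Jensen's inequality, $\E[\Lambda|y^*]\le\max\{\jmath,0\}+3$. The inequality $\ln u\le u-1$ gives $\E[\max\{-\jmath,0\}]\le\log e$. Moreover, $\jmath$ is a sum of $n$ independent bounded terms with total mean $nJ(\gamma)$. Therefore, uniformly in $x$,
\begin{align*}
\E[\Lambda]=nJ(\gamma)+O(1),\qquad\E|\Lambda-nJ(\gamma)|=O(\sqrt n).
\end{align*}

For each realization of the $E_y$ and the modes, describe $f(x)$ by the following prefix code. First give the mode, using $O(1)$ bits; this also specifies a constant word. If $x$ is to be reproduced losslessly, append $\lceil n\log|\X|\rceil$ bits. In the race mode, describe $\Lambda$ with
\begin{align*}
\frac12\log n+\frac{|\Lambda-nJ(p)|}{\sqrt n}+O(1)
\end{align*}
bits, which Kraft's inequality permits, and then describe $K$ with $\Lambda$ bits. A two-stage description of this kind is also used in \cite{SW24}. For $x$ of type $\gamma\in\N$, the expected length is at most
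\begin{align*}
n\theta_\gamma J(\gamma)+\frac{\theta_\gamma}2\log n+\sqrt n\,|J(\gamma)-J(p)|+O(1).
\end{align*}
Now $\E[\Gamma]=p$, $\E\|\Gamma-p\|^2=O(1/n)$, and $\Pp(\Gamma\notin\N)$ is exponentially small. By Taylor's theorem, the expected length averaged over $X^n$ is at most $nR+\frac\theta2\log n+O(1)$.

Conditioning on $\mathcal G$ multiplies this bound by at most $1+O(n^{-2})$. So we can fix a realization in $\mathcal G$ for which the now deterministic map $f$ satisfies
\begin{align}
H(f(X^n))\le nR+\frac\theta2\log n+O(1).\label{eq:entropy}
\end{align}

\emph{Step 5: Meeting the constraints.} On $\mathcal G$, the distribution of $(X_t,f(X^n)_t)$ is
\begin{align*}
\Big(1-\frac1n\Big)\E[\pi_\Gamma]+\frac1n\diag(p)+O(n^{-4}),
\end{align*}
uniformly in $t$. If $P>0$, then $\E[\pi_\Gamma]=\pi$. If $P=0$, then $\E[\pi_\Gamma]=\pi+\frac1n(\diag(p)-p\otimes p)$. In both cases, the distortion in each coordinate is at most $(1-\frac1n)D+O(n^{-4})$, which is less than $D$ for large $n$.

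Suppose that $P>0$, and put $Z:=\hat X^n:=f(X^n)$. Then $p_{\hat X_t}=(1-\frac1n)q+\frac1np'_t$, where $p'_t=p+O(n^{-3})$ is a distribution. The convex function $d(p,\cdot)$ is finite near $p$, and hence continuous at $p$. So for large $n$ we have $d(p,p'_t)\le P$, and by convexity $d(p,p_{\hat X_t})\le P$, for all $t$.

Suppose that $P=0$. For a type $\gamma\in\N$ and a coordinate $t$, the fraction of $x\in T_\gamma$ with $f(x)_t=b$ is $\gamma(b)+O(n^{-4})$. The target count $\gamma(b)|T_\gamma|$ is an integer, since it is the number of $x\in T_\gamma$ with $x_t=b$. So we can make all these fractions exactly $\gamma(b)$ by changing the $t$th output symbol on a fraction $O(n^{-4})$ of $T_\gamma$. Changes in different coordinates do not interfere. For $\gamma\notin\N$, the fractions are already exact.

Let $Z:=\hat X^n$ be the modified output. Then $p_{\hat X_t}=\E[\Gamma]=p$ for every $t$. The distortion in each coordinate increases by $O(n^{-4})$, so it stays below $D$. The output differs from $f(X^n)$ with probability $O(n^{-3})$. By Fano's inequality, $H(\hat X^n)\le H(f(X^n))+O(1)$. Together with \eqref{eq:entropy}, this completes the proof.

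\end{document}
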